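# Minimal Quantum Memory and Network Synthesis for Mixed Quantum-Classical Linear Stochastic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper develops a minimal realization theory for stable mixed quantum-classical linear stochastic systems that are specified only by a transfer function and a noise spectrum. Physical realizability is characterized, and the least number $\kappa$ of quantum oscillators is determined over all realizations, with no limit on their classical parts. This number is attained together with the least total order, and it is one quarter of the least degree in a rational approximation problem. Two feedforward networks with $\kappa$ oscillators are constructed. The first is exact. The second adds arbitrarily weak white noise, keeps every oscillator out of the signal path, and uses two homodyne detectors per input field. As an application, the noise incurred by building a quantum filter with too few oscillators is bounded on both sides by its Hankel singular values. Two examples are solved exactly.

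## I. Introduction

Classical network synthesis starts from an external description of a circuit and seeks a realization with few reactive elements [1]. For linear quantum systems, physical realizability was characterized in [2] and optical synthesis was developed in [3]. In a mixed quantum-classical system the two kinds of state have very different costs. A quantum oscillator must be built and protected from decoherence, while a classical state can be stored in a computer. It is therefore natural to ask how many oscillators a given task requires.

The existing synthesis theory for mixed systems is due to Nurdin [4] and to Wang, Nurdin, Zhang and James [5]. Theorem 5 of [5] realizes a given state space model as a feedback loop between a quantum and a classical system. The commutation matrix is part of the data, so the number of oscillators is inherited from the model. It can be far from optimal, even when the model is minimal (Example 1).

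Several works address related questions. Vuglar and Petersen [6] minimize the number of noise channels of a fully quantum system. Levitt, Guţă and Nurdin [7] obtain minimal fully quantum realizations of a spectrum when the input is pure and all outputs are observed. Hybrid dynamics with a given quantum-classical split are described in [8], [9]. The witnesses in [10], [11] certify that a process needs some quantum memory, and [12] counts the memory modes needed to emit the outputs of a static Gaussian unitary one at a time. To our knowledge, the least number of oscillators has not been determined for a noisy dynamical system when measurement and classical memory are free.

The aim of this paper is to determine that number and to build networks that attain it. The results extend [5] in three ways.

1. The data are input-output data, and the split into quantum and classical variables is optimized. Extra classical states never save an oscillator (Theorem 2), even for sufficiently accurate approximate realizations (Corollary 1).
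2. The feedback loop and the direct Hamiltonian coupling of [5] are removed (Theorem 3). Up to arbitrarily weak noise, all the oscillators can be moved into an offline source, and the number of detectors becomes independent of the order (Theorem 4).
3. The trade-off between oscillators and noise is quantified for phase-insensitive filters (Theorem 5).

Three known ideas are used. The first is covariance generation through the positive real lemma [13]. The second is the simulation of static Gaussian channels by teleportation [14]–[17]. The third is the elimination of unknown dynamics from a matrix inequality, as in reduced-order $H^\infty$ control [18].

Section II collects preliminaries, and Section III gives a representation of all realizations. Section IV treats physical realizability and minimality. Section V develops the synthesis theory, Section VI presents an application, and Section VII concludes.

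## II. Preliminaries

### A. Notation

We write $X^\#$, $X^T$ and $X^\dagger$ for the conjugate, transpose and adjoint of a matrix. Real and imaginary parts are taken entrywise. The symbol $J$ denotes a block diagonal matrix with blocks $\begin{bmatrix}0&1\\-1&0\end{bmatrix}$, of a size fixed by the context. Put
$$e=I\otimes\tfrac1{\sqrt2}\begin{bmatrix}1\\-i\end{bmatrix},\qquad E=[\,e\ \ e^\#\,].$$
Then $E$ is unitary and $iJ=ee^\dagger-e^\#e^T$.

For a rational matrix $G$, let $G^\sim(s)=G(-s^\#)^\dagger$, let $\deg G$ be its McMillan degree, and let $\|G\|_\infty$ be its supremum norm on the imaginary axis. Inequalities between rational matrices are required on the whole imaginary axis, including infinity. A *spectrum* is a proper real rational matrix $\Phi=\Phi^\sim$ without imaginary poles.

### B. Mixed quantum-classical linear stochastic systems

Consider
$$dx=Ax\,dt+B\,du+B_w\,dw,\qquad dy=Cx\,dt+D\,du+D_w\,dw, \tag{1}$$
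with real coefficients. The signal input $u$ and the output $y$ have fixed real skew-symmetric commutation matrices $\Theta_u$ and $\Theta_y$. These may be singular, so both signals may have classical components.

The vector $w$ consists of any finite number of inaccessible vacuum fields, independent of $u$, with $dw\,dw^T=(I+iJ)dt$. Thermal, squeezed and classical white noises are linear combinations of such fields. The state satisfies $[x,x^T]=2i\Theta$.

By [5, Theorem 4], system (1) is physically realizable if and only if
$$\begin{aligned}A\Theta+\Theta A^T+B\Theta_uB^T+B_wJB_w^T&=0,\\ \Theta C^T+B\Theta_uD^T+B_wJD_w^T&=0,\\ D\Theta_uD^T+D_wJD_w^T&=\Theta_y.\end{aligned} \tag{2}$$
We call (1) with (2) a *mixed system*. It has $n_q=\frac12\operatorname{rank}\Theta$ oscillators and $n_c=\dim x-2n_q$ classical states. It is *fully quantum* if $n_c=0$, and *stable* if $A$ is Hurwitz.

### C. Two known lemmas

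For Hermitian $P$, define
$$F(s)=[\,C(sI-A)^{-1}\ \ I\,],\qquad \mathcal M(P)=\begin{bmatrix}-AP-PA^T&-PC^T\\-CP&0\end{bmatrix}. \tag{3}$$
The identity $-AP-PA^T=(sI-A)P+P(-sI-A^T)$ gives $F\mathcal M(P)F^\sim=0$.

**Lemma 1** (Kalman–Yakubovich–Popov [19]). *Let $A$ be Hurwitz, $(C,A)$ observable and $S$ Hermitian. Then $FSF^\sim\ge0$ if and only if $S+\mathcal M(P)\ge0$ for some Hermitian $P$.*

The complex case follows from the real one by separating real and imaginary parts.

**Lemma 2** ([20]). *Let $q$ be a Hermitian form on $X_0\oplus X_+\oplus X_-$, and let $v_\pm$ be coordinates on $X_\pm$. If $q$ is positive definite on $X_0\oplus X_+$ and on $X_0\oplus X_-$, then $q+4\Re(v_+^\dagger\Gamma v_-)$ is positive definite for some matrix $\Gamma$.*

*Proof:* Let $Q$ be the matrix of $q$. Choose $\Gamma$ so that the $(+,-)$ block becomes $Q_{+0}Q_{00}^{-1}Q_{0-}$. The Schur complement of $Q_{00}$ is then block diagonal and positive definite. ∎

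## III. Input-output representation of mixed linear stochastic systems

### A. Behaviors and models

**Definition 1.** A *behavior* is a pair $(K,\Phi)$, where $K$ is stable, proper and real rational, and $\Phi$ is a spectrum. A stable mixed system *realizes* it if
$$K=F\begin{bmatrix}B\\D\end{bmatrix},\qquad \Phi=FNN^TF^\sim,\qquad\text{where } N=\begin{bmatrix}B_w\\D_w\end{bmatrix}. \tag{4}$$

In the stationary regime, the output is the input filtered by $K$ plus an independent centered Gaussian noise. This noise has symmetrized spectrum $\Phi$ and, by (2), commutator spectrum $\Theta_y-K\Theta_uK^\sim$. Thus two realizations of one behavior cannot be distinguished through $u$ and $y$.

Write $\Phi=R+\Phi_s+\Phi_s^\sim$, with $R$ constant and $\Phi_s$ stable and strictly proper. This decomposition is unique. A *model* of $(K,\Phi)$ is a real tuple $(A,B,L,C,D,R)$, with $A$ Hurwitz, such that
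$$[\,K\ \ \Phi_s\,]=[\,D\ \ 0\,]+C(sI-A)^{-1}[\,B\ \ L\,]. \tag{5}$$
The least order of a model is $n=\deg[\,K\ \ \Phi_s\,]$. Models of this order are called *minimal*, and they are all similar. To each model we attach
$$\mathcal L(P)=\mathcal M(P)+\begin{bmatrix}0&L\\L^T&R+i\Theta_y\end{bmatrix}-i\begin{bmatrix}B\\D\end{bmatrix}\Theta_u\begin{bmatrix}B\\D\end{bmatrix}^T. \tag{6}$$

**Lemma 3.** *If a model satisfies $\mathcal L(P)\ge0$, then the behavior has a realization with the same $A,B,C,D$ and with $\Theta=\Im P$. Every realization arises in this way.*

*Proof:* For $P=\Sigma+i\Theta$, consider the equation
$$\mathcal L(P)=N(I+iJ)N^T. \tag{7}$$
Its imaginary part is (2). Its real part, multiplied by $F$ and $F^\sim$, gives $R+\Phi_s+\Phi_s^\sim=FNN^TF^\sim$.

If $\mathcal L(P)=\sum_jv_jv_j^\dagger$, then (7) holds when $N$ has columns $\Im v_1,\Re v_1,\Im v_2,\Re v_2,\dots$. Conversely, given a realization, define $\Sigma$, $L$ and $R$ by
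$$A\Sigma+\Sigma A^T+B_wB_w^T=0,\qquad L=\Sigma C^T+B_wD_w^T,\qquad R=D_wD_w^T.$$
Then (7) holds, and these matrices form a model. ∎

### B. Relation between arbitrary and minimal models

Removing uncontrollable states involves a complex Schur complement, which changes the commutation matrix. The next lemma shows that it creates no oscillators.

**Lemma 4.** *If some model satisfies $\mathcal L(P)\ge0$, then a minimal model satisfies its inequality with a matrix $P_1$ for which $\operatorname{rank}\Im P_1\le\operatorname{rank}\Im P$.*

*Proof:* *Step 1.* Let $U$ be the real quotient map by the unobservable subspace. Congruence by $\operatorname{diag}(U,I)$ turns $\mathcal L(P)\ge0$ into the inequality of the quotient model, with solution $UPU^T$. So we may assume that $(C,A)$ is observable.

*Step 2.* Choose real coordinates in which $H=[\,I\ \ 0\,]^T$ spans the controllable subspace of $(A,[B\ L])$. Then
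$$AH=HA_1,\qquad B=HB_1,\qquad L=HL_1,\qquad CH=C_1,$$
and $(A_1,B_1,L_1,C_1,D,R)$ is minimal. The upper left block of (6) gives $-AP-PA^T=iB\Theta_uB^T+Q$ with $Q\ge0$. Hence
$$P=\int_0^\infty \exp(At)\,(iB\Theta_uB^T+Q)\exp(A^Tt)\,dt.$$
This is a matrix supported in the $(1,1)$ block plus a positive semidefinite matrix. Therefore the range of $P_{21}$ lies in that of $P_{22}$.

Choose a complex $X_2$ with $P_{21}+P_{22}X_2^\dagger=0$, and put $X=[\,I\ \ X_2\,]$ and $P_1=XPX^\dagger$. Then $XH=X^\#H=I$ and $PX^\dagger=HP_1$. It follows that
$$XAPX^\dagger=A_1P_1,\qquad CPX^\dagger=C_1P_1,\qquad XB=B_1,\qquad XL=L_1.$$
Congruence by $\operatorname{diag}(X,I)$ thus gives the inequality of the minimal model at $P_1$.

*Step 3.* We have $X^\#PX^\dagger=P_1$. Since $XP=P_1H^T$, we also have $X^\#P^\#X^\dagger=(XPX^T)^\#=P_1^\#$. Subtracting gives $\Im P_1=X^\#(\Im P)X^\dagger$, which proves the rank bound. ∎

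## IV. Physical realizability and minimal realizations

### A. Physical realizability

**Theorem 1.** *A behavior $(K,\Phi)$ is realizable if and only if*
$$\Phi+i(\Theta_y-K\Theta_uK^\sim)\ge0. \tag{8}$$
*In that case it has a realization of order $n$.*

*Proof:* For every model and every $P$, the left side of (8) equals $F\mathcal L(P)F^\sim$. Necessity follows from Lemma 3. For sufficiency, apply Lemma 1 to a minimal model and then use Lemma 3. ∎

### B. The least number of oscillators

For a realizable behavior, let $\kappa=\kappa(K,\Phi)$ be the least number of oscillators among its realizations of all orders.

**Theorem 2.** *Fix a minimal model of a realizable behavior. The set $\mathcal P=\{P=P^\dagger:\mathcal L(P)\ge0\}$ is compact and convex, and*
$$\kappa=\tfrac12\min_{P\in\mathcal P}\operatorname{rank}\Im P. \tag{9}$$
*Every realization satisfies $n_q\ge\kappa$ and $2n_q+n_c\ge n$, and some realization attains both bounds.*

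*Proof:* By Lemmas 3 and 4, every realization has order at least $n$ and yields an element of $\mathcal P$ whose imaginary part has rank at most $2n_q$. By Lemma 3, a minimizer in (9) yields a realization of order $n$.

The set $\mathcal P$ is closed and convex. If it were unbounded, a normalized sequence in it would converge to some $X\ne0$ with $\mathcal M(X)\ge0$. The zero corner of $\mathcal M(X)$ forces $XC^T=0$. If $Xv=0$, then $v^\dagger(AX+XA^T)v=0$, and semidefiniteness gives $XA^Tv=0$. So $\ker X$ is $A^T$-invariant and contains the range of $C^T$. Observability gives $X=0$, a contradiction. ∎

**Remark 1.** A behavior can be realized with classical memory alone exactly when $\mathcal P$ contains a real matrix. This is a semidefinite feasibility problem. If (8) is strict, then $\mathcal P$ has least and greatest elements $P_-$ and $P_+$, which solve an algebraic Riccati equation [21]. Since $2i\Im P\ge P_--P_+^\#$, the number of positive eigenvalues of $P_--P_+^\#$ is a lower bound on $\kappa$.

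**Remark 2.** When $w$ is absent, stability is not needed: the minimal part of (1) has the fewest oscillators among all such systems with transfer function $K$. Indeed, pass to the observable quotient as in Lemma 4, and let $\mathcal N$ be the orthogonal complement of the controllable subspace. By (2), $\Theta\mathcal N$ is $A$-invariant and lies in $\ker C$, so it is zero. Thus $\Theta=\operatorname{diag}(\Theta_1,0)$, and $\Theta_1$ solves (2) for the minimal part. That solution is unique, because the range of the difference of two solutions is also $A$-invariant and lies in $\ker C$.

**Lemma 5.** *Let $(K,\Phi)$ be realizable.*

*(a) If $\Phi'\ge\Phi$ is a spectrum, any realization of $(K,\Phi)$ becomes one of $(K,\Phi')$ when classical noise is added to its output. No oscillator is added.*

*(b) For all sufficiently small $\varepsilon>0$, $\kappa(K,\Phi+\varepsilon I)=\kappa(K,\Phi)$.*

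*Proof:* (a) Consider the behavior with no input, zero output commutation matrix and spectrum $\Phi'-\Phi$. It is realizable by Theorem 1. Its inequality has real coefficients, so $\Re P$ is a solution whenever $P$ is. Hence it has a realization with $\Theta=0$. Adding its output to $y$, with independent vacuum fields, preserves (2).

(b) Adding $\varepsilon I$ changes only $R$. As $\varepsilon\downarrow0$, the compact solution sets decrease to $\mathcal P$. The closed set $\{P:\operatorname{rank}\Im P\le2\kappa-2\}$ misses $\mathcal P$, so it misses these sets for small $\varepsilon$. Now use (a). ∎

## V. Systematic synthesis with the fewest oscillators

From now on, $\Theta_u$ and $\Theta_y$ have the form $\operatorname{diag}(J,0)$, which a constant change of coordinates achieves. There are $m$ quantum input fields and $p$ quantum output fields. Classical inputs and outputs are denoted by $u_c$ and $y_c$.

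### A. An exact feedforward network

**Theorem 3.** *Every realizable behavior is realized exactly by a cascade of*

1. *a stable fully quantum system with $\kappa$ oscillators;*
2. *a static symplectic network, followed by homodyne detectors on some of its outputs;*
3. *a stable classical filter of order $n$;*
4. *modulators that displace the $p$ output fields.*

*No classical signal acts on the oscillators or on their input fields.*

*Proof:* Take the realization of Theorem 2, in coordinates $x=(x_q,x_c)$ with $\Theta=\operatorname{diag}(J,0)$.

*Step 1.* If $A_{qq}a=\lambda a$ and $A_{cq}a=0$ with $a\neq0$, then $(a,0)$ is an eigenvector of $A$, so $\Re\lambda<0$. Hence $(A_{cq},A_{qq})$ is detectable, and $A_{qq}+XA_{cq}$ is Hurwitz for some real $X$. The substitution $x_q\mapsto x_q+Xx_c$ preserves $\Theta$. We may therefore assume that $A_{qq}$ is Hurwitz.

*Step 2.* Let $v$ collect $w$ and the quantum components of $u$. Let $B_q,B_c,D_q,D_c$ be the coefficients of $dv$ in $dx_q,dx_c,dy_q,dy_c$, and put $\Lambda=JB_q^TJ$. The blocks of (2) give
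$$\begin{bmatrix}C_{qq}\\A_{cq}\\C_{cq}\end{bmatrix}=\begin{bmatrix}D_q\\B_c\\D_c\end{bmatrix}\Lambda,\qquad \begin{bmatrix}D_q\\B_c\\D_c\end{bmatrix}J\begin{bmatrix}D_q\\B_c\\D_c\end{bmatrix}^T=\operatorname{diag}(J,0). \tag{10}$$
They also show that
$$dx_0=A_{qq}x_0\,dt+B_q\,dv,\qquad d\bar y=\Lambda x_0\,dt+dv$$
is a fully quantum system.

As in [4], [5], the second identity in (10) allows a symplectic completion. The rows of $D_q$, together with a basis of the joint row space of $B_c$ and $D_c$, extend to a symplectic matrix in which the basis rows are amplitude quadratures. Homodyne detection after this static network supplies $B_c\bar y$ and $D_c\bar y$, and leaves the fields $D_q\bar y$ available.

*Step 3.* Put $\chi=x-(x_0,0)$, and let $B',D'$ be the columns of $B,D$ that multiply $du_c$. By (10),
$$d\chi=A\chi\,dt+\begin{bmatrix}0\\B_c\end{bmatrix}d\bar y+B'du_c,\qquad dy=C\chi\,dt+\begin{bmatrix}D_q\\D_c\end{bmatrix}d\bar y+D'du_c.$$
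The first equation is a stable filter driven only by classical signals. The second forms $y_c$ from classical signals and forms $y_q$ by displacing $D_q\bar y$. ∎

### B. A network with all oscillators offline

Put $\Theta_r=\operatorname{diag}(\Theta_y,-\Theta_u)$.

**Definition 2.** A spectrum $V$ is a *resource* for $(K,\Phi)$ if
$$V+i\Theta_r\ge0,\qquad [\,I\ \ K\,]\,V\,[\,I\ \ K\,]^\sim\le\Phi. \tag{11}$$

**Lemma 6.** *If $V$ is a resource for $(K,\Phi)$, then $(K,\Phi)$ is realized by a network whose oscillators all belong to a source of order $\frac12\deg V$ with no signal input. In particular, $4\kappa(K,\Phi)\le\deg V$.*

*Proof:* The stable part of $V$ has degree $\frac12\deg V$. By Theorem 1, there is a stable mixed system of this order with no signal input, output $r=(r_1,r_2)$, output commutation matrix $\Theta_r$ and spectrum $V$. Denote its matrices by $A_0,B_0,C_0,D_0,\Theta_0$. For a stable realization $(A,B,C,D)$ of $K$, form
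$$d\zeta=du+dr_2,\qquad d\chi=A\chi\,dt+B\,d\zeta,\qquad dy=dr_1+C\chi\,dt+D\,d\zeta. \tag{12}$$

We verify (2) with state commutation matrix $\operatorname{diag}(\Theta_0,0)$. Put $\mathcal B_0=\begin{bmatrix}0&B\\I&D\end{bmatrix}$. The block belonging to the source holds by construction. The blocks that pair the source with $(\chi,y)$ equal $(\Theta_0C_0^T+B_0JD_0^T)\mathcal B_0^T=0$. The remaining blocks form the identity
$$\begin{bmatrix}B\\D\end{bmatrix}\Theta_u\begin{bmatrix}B\\D\end{bmatrix}^T+\mathcal B_0\Theta_r\mathcal B_0^T=\operatorname{diag}(0,\Theta_y).$$
The network is stable, and its behavior is $(K,[\,I\ K\,]V[\,I\ K\,]^\sim)$. Lemma 5(a) supplies the remaining noise. ∎

Network (12) is a teleporter. The quantum part of $r_2$ consists of $m$ fields with the signs of their phase quadratures reversed. So $\zeta$ consists of amplitude sums and phase differences, which commute and are read by $m$ balanced beam splitters and $2m$ homodyne detectors.

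It remains to show that this special architecture needs no more oscillators than any other. Write $\Theta_r=YJY^T$, where $Y$ is real with $2(p+m)$ columns, and put $T=[\,I\ \ K\,]Y$.

**Lemma 7.** *Suppose that $(K,\Phi)$ has a realization with $k$ oscillators, and let $\varepsilon>0$. Then there is a proper complex rational matrix $z$, square of size $p+m$, with the following properties. It has no imaginary poles and at most $k$ poles in each open half-plane, counted with multiplicity. It satisfies $z(-s)=z(s)^T$ and*
$$\begin{bmatrix}\frac12(\Phi+\varepsilon I+TT^\sim)&TE\\E^\dagger T^\sim&W\end{bmatrix}>0,\qquad W=\begin{bmatrix}I&z\\z^\sim&I\end{bmatrix}. \tag{13}$$

*Proof:* The proof has four steps.

*Step 1. A strict solution.* Take the model and the matrix $P$ given by Lemma 3, and let $A\Sigma_1+\Sigma_1A^T=-I$. Replace $R$ by $R+\varepsilon I$ and $P$ by $P+t\Sigma_1$. This leaves $\Im P$ unchanged and adds to $\mathcal L(P)$ the matrix
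$$\begin{bmatrix}tI&-t\Sigma_1C^T\\-tC\Sigma_1&\varepsilon I\end{bmatrix},$$
which is positive definite for small $t>0$. We thus have
$$\mathcal L(P)=\mathcal M(P)+S+i\mathcal BJ\mathcal B^T>0,\qquad P=\Sigma+iUJU^T.$$
Here $U$ is real with $2k$ independent columns, and
$$S=\begin{bmatrix}0&L\\L^T&R+\varepsilon I\end{bmatrix},\qquad \mathcal B=\begin{bmatrix}0&B\\I&D\end{bmatrix}Y.$$
Note that $FSF^\sim=\Phi+\varepsilon I$ and $F\mathcal B=T$.

*Step 2. A form containing both $\mathcal L(P)$ and its conjugate.* Consider complex vectors $h=(\xi,\eta)$, partitioned like $\mathcal L$, together with $\gamma_\pm\in\mathbb C^{2k}$ and $\alpha=(\alpha_+,\alpha_-)\in\mathbb C^{2(p+m)}$. Impose the constraint
$$\gamma_++\gamma_-=U^T\xi.$$
Put $f=A^T\xi+C^T\eta$ and $\beta=(\beta_+,\beta_-)=E^\dagger\mathcal B^Th$. On the constrained space define
$$q=h^\dagger Sh-|\beta|^2+2|\alpha-\beta|^2-2\Re\big[\xi^\dagger\Sigma f+i(\gamma_--\gamma_+)^\dagger JU^Tf\big]. \tag{14}$$

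Let $v_\pm=(\gamma_\pm,\alpha_\pm)$. We have
$$h^\dagger\mathcal M(P)h=-2\Re(\xi^\dagger Pf),\qquad h^\dagger i\mathcal BJ\mathcal B^Th=|\beta_+|^2-|\beta_-|^2.$$
Therefore, on the subspace $v_+=0$,
$$q=h^\dagger\mathcal L(P)h+2|\alpha_--\beta_-|^2,$$
which is positive definite. The map $(h,v_+,v_-)\mapsto(h^\#,v_-^\#,v_+^\#)$ preserves the constraint and the value of $q$. Hence $q$ is also positive definite on $v_-=0$.

Since $U^T$ is onto, $v_+$ and $v_-$ are independent coordinates, and Lemma 2 applies with $X_0=\{v_+=v_-=0\}$. It gives $\Gamma$ such that
$$\hat q=q+4\Re(v_+^\dagger\Gamma v_-)$$
is positive definite. The map above replaces $\Gamma$ by $\Gamma^T$. By averaging, we may take $\Gamma=\Gamma^T$.

*Step 3. Evaluation at a frequency.* For real $\omega$, take $h=F(i\omega)^\dagger\eta$. Then $f=-i\omega\xi$ and $\beta=E^\dagger T^\dagger\eta$. By the constraint, and because $\gamma^\dagger J\gamma$ is purely imaginary, the last term of (14) equals $4\omega\Re(\gamma_+^\dagger J\gamma_-)$. Consequently
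$$\hat q=\eta^\dagger(\Phi+\varepsilon I+TT^\dagger)\eta+2|\alpha|^2-4\Re(\alpha^\dagger E^\dagger T^\dagger\eta)+4\Re\left(v_+^\dagger\begin{bmatrix}\Gamma_{11}+\omega J&\Gamma_{12}\\\Gamma_{12}^T&\Gamma_{22}\end{bmatrix}v_-\right). \tag{15}$$
If $(\Gamma_{11}+\omega J)\gamma=0$, the choice $\eta=0$, $\alpha=0$, $\gamma_-=-\gamma_+=\gamma$ gives $\hat q=0$, so $\gamma=0$. Thus $\Gamma_{11}+\omega J$ is invertible for all real $\omega$.

*Step 4. Construction of $z$.* Define
$$z(s)=\Gamma_{22}-\Gamma_{12}^T(\Gamma_{11}-isJ)^{-1}\Gamma_{12}.$$
This function is proper, and $z(-s)=z(s)^T$. Transposition shows that $\det(\Gamma_{11}-isJ)$ is even in $s$. It has degree $2k$ and no imaginary root, so it has $k$ roots in each open half-plane.

In (15), choose $\gamma_-=-(\Gamma_{11}+\omega J)^{-1}\Gamma_{12}\alpha_-$ and $\gamma_+=U^T\xi-\gamma_-$. The last term becomes $4\Re(\alpha_+^\dagger z(i\omega)\alpha_-)$. So $\hat q$ is twice the quadratic form of the matrix in (13), evaluated at $(\eta,-\alpha)$. Finally, $\hat q\ge c(|\eta|^2+|\alpha|^2)$ with $c>0$ independent of $\omega$. This proves (13), including at infinity. ∎

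**Theorem 4.** *Let $(K,\Phi)$ be realizable. For every $\varepsilon>0$, the behavior $(K,\Phi+\varepsilon I)$ has a resource of degree at most $4\kappa$. For all sufficiently small $\varepsilon>0$,*
$$4\kappa(K,\Phi)=\min\big\{\deg V:\ V\text{ is a spectrum},\ V+i\Theta_r\ge0,\ [\,I\ K\,]V[\,I\ K\,]^\sim\le\Phi+\varepsilon I\big\}, \tag{16}$$
*and $(K,\Phi+\varepsilon I)$ is realized by a network consisting of*

1. *a stable fully quantum source with exactly $\kappa$ oscillators, driven only by vacuum;*
2. *$m$ balanced beam splitters and $2m$ homodyne detectors;*
3. *a classical filter with transfer function $K$, and a classical noise generator;*
4. *$p$ displacement modulators.*

*Proof:* Apply Lemma 7 with $k=\kappa$, and put
$$V=Y\,(2EW^{-1}E^\dagger-I)\,Y^T.$$
Since $W>0$ and $\deg W\le4\kappa$, this matrix is proper, has no imaginary poles, and has degree at most $4\kappa$. It is Hermitian on the axis.

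Let $\Pi$ exchange the two blocks of $W$. The symmetry of $z$ gives $W(-i\omega)=\Pi W(i\omega)^\#\Pi$, and $E^\#=E\Pi$. Hence $V(-i\omega)=V(i\omega)^\#$, so $V$ has real coefficients and is a spectrum.

The block inversion formula gives $W^{-1}\ge\operatorname{diag}(0,I)$. Since $I-iJ=2e^\#e^T$,
$$V+i\Theta_r=2YE\big(W^{-1}-\operatorname{diag}(0,I)\big)E^\dagger Y^T\ge0.$$
The Schur complement of $W$ in (13) gives $[\,I\ K\,]V[\,I\ K\,]^\sim\le\Phi+\varepsilon I$. So $V$ is a resource.

For small $\varepsilon$, Lemmas 5(b) and 6 show that every resource has degree at least $4\kappa$, which proves (16). The source in Lemma 6 then has order $2\kappa$ and at least $\kappa$ oscillators. It is therefore fully quantum. ∎

**Remark 3.** The term $\varepsilon I$ cannot be dropped, since perfect teleportation of the identity channel needs infinite squeezing. For static multimode channels with positive definite noise, finite-energy teleportation resources are constructed in [17]. The new content of Theorem 4 is dynamical: a resource exists with no more oscillators than the best realization of any architecture.

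Formula (16) does not involve the order of a realization. This makes the lower bound robust.

**Corollary 1.** *For each realizable $(K,\Phi)$ there is $\delta>0$ such that every stable mixed system whose behavior satisfies $\|K'-K\|_\infty+\|\Phi'-\Phi\|_\infty<\delta$ has at least $\kappa(K,\Phi)$ oscillators, whatever its order.*

*Proof:* Otherwise there are behaviors $(K_j,\Phi_j)$ converging uniformly to $(K,\Phi)$ and realizable with at most $\kappa-1$ oscillators. By Theorem 4, $(K_j,\Phi_j+I/j)$ has a resource $V_j$ of degree at most $4\kappa-4$. Adding the first inequality of (11) at $\omega$ to its conjugate at $-\omega$ gives $V_j\ge0$. For $0<t\le\frac12$, put
$$V_j'=V_j(I+tV_j)^{-1}+2tI.$$
Then $\deg V_j'\le\deg V_j$, $V_j'\le V_j+2tI$ and $\|V_j'\|_\infty\le1+1/t$.

The function $x/(1+tx)$ is operator monotone for $x>-1/t$, and it is at least $x-2t$ on $[-1,1]$. Thus $V_j\ge-i\Theta_r$ implies $V_j'\ge-i\Theta_r$. Given $\varepsilon>0$, choose first $t$ small and then $j$ large. The bounds above make $V_j'$ a resource for $(K,\Phi+\varepsilon I)$. For small $\varepsilon$, this contradicts (16). ∎

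## VI. Application

Consider a phase-insensitive filter, whose action on the annihilation fields is a stable proper complex rational $p\times m$ matrix $G$. In quadratures, its transfer function is $K=G^\flat$, where
$$G^\flat(s)=e\,G(s)\,e^\dagger+e^\#\,G(s^\#)^\#\,e^T.$$
The operation $\flat$ preserves sums, products, $\sim$ and the norm, and it doubles the degree.

With vacuum at the input, the output spectrum is $KK^\sim+\Phi$. We measure the noise by
$$\nu=\tfrac12\big(\|KK^\sim+\Phi\|_\infty-1\big).$$
For a phase-insensitive device, this is the peak number of noise photons per mode. Let $\nu_k$ be the infimum of $\nu$ over all stable mixed systems with transfer function exactly $K$ and at most $k$ oscillators. These systems may use squeezing, measurement, feedback and any number of classical states.

For a proper complex rational $G_0$, not necessarily stable, with $\|G_0\|_\infty<1$, put
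$$\rho(G_0)=\big\|(G-G_0)(I-G_0^\sim G_0)^{-1}(G-G_0)^\sim\big\|_\infty.$$
Let $\sigma_1\ge\sigma_2\ge\cdots$ be the Hankel singular values of $G$, extended by zeros. Put $g=\|G\|_\infty$ and $\delta_k=\sum_{j>k}\sigma_j$.

**Theorem 5.** *For every $k\ge0$,*
$$\inf\{\rho(G_0):G_0\text{ has at most }k\text{ poles in each open half-plane}\}\le\nu_k\le\inf\{\rho(G_0):\deg G_0\le k\}. \tag{17}$$
*In particular, $\nu_0$ is the infimum of $\rho$ over constant matrices. Moreover,*
$$\sigma_{k+1}^2\le\nu_k\le\nu^*, \tag{18}$$
*where $\nu^*$ is the largest root of $\nu(\nu+1-g^2)=\delta_k^2$. If $g<1$, then $\nu^*\le\delta_k^2/(1-g^2)$.*

*Proof:* With $W_0=\begin{bmatrix}I&G_0\\G_0^\sim&I\end{bmatrix}$, block inversion gives
$$[\,I\ \ G\,]\,W_0^{-1}\,[\,I\ \ G\,]^\sim=I+(G-G_0)(I-G_0^\sim G_0)^{-1}(G-G_0)^\sim. \tag{19}$$

*Step 1. The upper bound in (17).* Let $\deg G_0\le k$ and $V_0=2W_0^{-1}-I$. Block inversion also gives $V_0\pm\Lambda_0\ge0$, where $\Lambda_0=\operatorname{diag}(I_p,-I_m)$. Since $E^\dagger(i\Theta_r)E=\operatorname{diag}(\Lambda_0,-\Lambda_0)$, the spectrum $V=V_0^\flat$ satisfies $V+i\Theta_r\ge0$. Its degree is at most $4k$.

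By Lemma 6, the behavior with $\Phi=[\,I\ K\,]V[\,I\ K\,]^\sim$ is realized with at most $k$ oscillators. By (19), $\|KK^\sim+\Phi\|_\infty=1+2\rho(G_0)$.

*Step 2. The lower bound in (17).* Take a realization with at most $k$ oscillators and noise $\nu$. Apply Lemma 7 with $Y=\operatorname{diag}(I,Y_m)$, where $Y_m$ reverses the signs of the $m$ phase quadratures. Since $Y_me=e^\#$,
$$TT^\sim=I+KK^\sim,\qquad e^\dagger TE=[\,I\ \ 0\ \ 0\ \ G\,].$$
Compress the first block row and column of (13) by $e$, and keep only the first and last of the four block rows and columns of $W$. With $G_0$ the upper right $p\times m$ block of $z$, we obtain
$$\begin{bmatrix}(1+\nu+\varepsilon/2)I&[\,I\ \ G\,]\\ [\,I\ \ G\,]^\sim&W_0\end{bmatrix}>0.$$
Thus $\|G_0\|_\infty<1$, and (19) gives $\rho(G_0)\le\nu+\varepsilon/2$. The function $G_0$ inherits the pole bounds of $z$. Let $\varepsilon\downarrow0$.

*Step 3. The bounds (18).* If $G_0$ has at most $k$ stable poles, its Hankel operator has rank at most $k$. The norm of a Hankel operator is at most that of its symbol. Hence $\rho(G_0)\ge\|G-G_0\|_\infty^2\ge\sigma_{k+1}^2$.

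By Glover's theorem [22], there is a stable proper $G_1$ of degree at most $k$ with $\|G-G_1\|_\infty\le\delta_k$. For $\nu>\nu^*$, put $G_0=G_1/(1+\nu)$. Expansion gives
$$(1+\nu)\big[\nu(I-G_0^\sim G_0)-(G-G_0)^\sim(G-G_0)\big]=\nu\big((1+\nu)I-G^\sim G\big)-(G-G_1)^\sim(G-G_1).$$
The right side is at least $\big(\nu(\nu+1-g^2)-\delta_k^2\big)I>0$. So $\|G_0\|_\infty<1$ and $\rho(G_0)\le\nu$. Now apply (17). ∎

**Example 1.** Let $G$ be a stable square all-pass function of degree $d$, such as a cascade of $d$ lossless cavities. Then $\sigma_1=\dots=\sigma_d=1$ and $\rho(0)=1$, so
$$\nu_0=\nu_1=\dots=\nu_{d-1}=1,\qquad \nu_d=0.$$
Removing one oscillator costs as much peak noise as removing all of them.

Now add classical white noise of $\nu$ photons to the output of the cascade. The result is a minimal state space model with $d$ oscillators and $\Phi=2\nu I$. The synthesis of [5] retains all $d$ oscillators. For $\nu<1$ this is optimal. For $\nu\ge1$, however, $V=I$ is a resource, and no oscillator is needed.

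The lower bound in (18) is attained for every list $1\ge\sigma_1\ge\dots\ge\sigma_d>0$. Take $G=\operatorname{diag}(\sigma_jU_j)$, with each $U_j$ a stable scalar all-pass function of degree one. Let $G_0$ keep the first $k$ entries, multiplied by $t<1$, and set the rest to zero. Then $\rho(G_0)\to\sigma_{k+1}^2$ as $t\uparrow1$. Hence $\nu_k=\sigma_{k+1}^2$ for every $k$.

**Example 2.** The transmission of a symmetric two-sided cavity is $G(s)=1/(s+1)$. On the imaginary axis it traces the circle with center $\frac12$ and radius $\frac12$. For a constant $c$ with $|c|=t<1$,
$$\rho(c)=\frac{(\frac12+|c-\frac12|)^2}{1-t^2}\ge\frac{\max(t,1-t)^2}{1-t^2}\ge\frac13,$$
with equality throughout at $c=\frac12$. Therefore $\nu_0=\frac13$.

Heterodyne detection followed by classical filtering corresponds to $c=0$ and adds one photon. The optimal network is (12), with a static two-mode squeezer as its source:
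$$V=\frac13\begin{bmatrix}5&-4\\-4&5\end{bmatrix}^\flat.$$
Since $\Re G=|G|^2$ on the axis, its output spectrum is exactly $\frac53I$. No stable mixed linear system without an oscillator does better.

## VII. Conclusion

The least number of oscillators needed for a stable linear quantum-classical behavior has been characterized in two ways: as a rank on a minimal model, and as a degree in the frequency domain. It is attained together with the least total order, and it is attained without feedback. Up to arbitrarily weak noise, it is also attained with every oscillator in an offline source.

The lower bounds concern finite-dimensional linear time-invariant realizations. The problem (9) is nonconvex in general, and no polynomial-time algorithm for it is claimed. The bounds (17) coincide for $k=0$ and in Example 1. Whether the upper bound is always attained remains open.
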